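\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

\title{A short proof that $k$ monochromatic tight cycles almost partition every $2$-edge-coloured complete $k$-graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{tight cycle} in a $k$-graph is a cyclic sequence of distinct vertices in which any $k$ consecutive ones make up an edge. Lo and Pfenninger proved that, however the edges of the complete $k$-graph on $n$ vertices are coloured red and blue, all but $o(n)$ vertices can be covered by $k$ disjoint monochromatic tight cycles. We give a short, self-contained proof, which uses neither hypergraph regularity nor planar topology.
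\end{abstract}

\section{Introduction}

The study of monochromatic partitions goes back to Gerencs\'er and Gy\'arf\'as~\cite{GG}, who observed that two disjoint paths, one of each colour, suffice to cover the vertices of a red-blue edge-coloured complete graph. Lehel conjectured the same for cycles. This was confirmed for large graphs by {\L}uczak, R\"odl and Szemer\'edi~\cite{LRS} and by Allen~\cite{Allen}, and in full by Bessy and Thomass\'e~\cite{BT}.

This paper concerns the corresponding question for \emph{$k$-graphs}, that is, hypergraphs whose edges all have size~$k$. A \emph{tight path} or \emph{tight cycle} is a linear or cyclic sequence, respectively, of distinct vertices in which any $k$ consecutive ones make up an edge. As usual, the empty set counts as a tight cycle. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS} showed that a bounded number of monochromatic tight cycles partition any $r$-edge-coloured complete $k$-graph, and Bandyopadhyay and Lo~\cite{BL} obtained a bound polynomial in~$r$. For two colours, a red and a blue tight cycle were shown to cover almost all vertices by Bustamante, H\`an and Stein~\cite{BHS} when $k=3$, and by Lo and Pfenninger~\cite{LP4} when $k=4$. Lo and Pfenninger then proved the following for general~$k$.

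\begin{theorem}[Lo and Pfenninger~\cite{LP}]\label{thm:main}
Let $k\ge 3$ and $\eps>0$, and let $n$ be sufficiently large in terms of $k$ and~$\eps$. Then in any $2$-edge-colouring of the complete $k$-graph on $n$ vertices there are $k$ vertex-disjoint monochromatic tight cycles that leave at most $\eps n$ vertices uncovered.
\end{theorem}

The proof in~\cite{LP} follows {\L}uczak's connected matching method~\cite{Luczak}. The regular slice machinery of Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM} reduces the problem to one about matchings in almost complete $k$-graphs. That problem is solved with a structural lemma on monochromatic tight components~\cite[Lemma~3.6]{LP}, whose proof triangulates closed walks and applies a Hex-type argument in the plane. Pfenninger~\cite{Pfenninger} later reduced the number of cycles from $k$ to two, relying on the same structural lemma and again on hypergraph regularity.

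Our aim is to prove Theorem~\ref{thm:main} without any of these tools. The only results we assume are the inequalities of Jensen and Markov. The main point is to look at tight components only inside random samples of bounded size. A sample is a \emph{complete} $k$-graph, and there a one-paragraph induction shows that the monochromatic tight components form a tree. Moreover, almost every sample has many blow-ups, so walks in a sample give tight paths in the host hypergraph.

Several ingredients come from earlier work. The strategy of covering the vertices greedily, in order of distance from a root component, is that of Lo and Pfenninger~\cite{LP}. Our tree lemma (Lemma~\ref{lem:tree}) is a reformulation of their structural lemma for complete $k$-graphs, with a different proof; similar trees are familiar in digital topology~\cite{Rosenfeld}. Sampling and blow-ups have been developed as a substitute for regularity by Lang~\cite{Lang} and by Lang and Sanhueza-Matamala~\cite{LS}. The size of our sample is chosen by a standard increment argument (compare~\cite{Ishigami}).

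Section~\ref{sec:prelim} contains the definitions and a version of Erd\H{o}s's box theorem. In Section~\ref{sec:tiling} we cover almost all vertices by complete $k$-partite $k$-graphs that fall into $k$ well-connected classes. In Section~\ref{sec:end} we turn each class into a tight cycle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}

Throughout, $k\ge2$ is fixed and $K$ is a complete $k$-graph on a set $V$ of $n$ vertices, with its edges coloured red and blue. We write $[s]=\{1,\dots,s\}$. The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of~$b$, and longer hierarchies are read from right to left.

An \emph{$s$-tuple} is an element of $V^s$, and the \emph{density} of a set $B\subseteq V^s$ is $|B|/n^s$. A tuple is \emph{proper} if its entries are distinct. The improper $s$-tuples have density at most $s^2/n$. Juxtaposition of tuples denotes concatenation. We often let a tuple stand for its set of entries. Thus a proper $k$-tuple is an \emph{ordered edge} and has a colour, and $K[z]$ is the coloured complete $k$-graph induced on the entries of~$z$.

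\subsection{Tight components and linked sets}

Let $H$ be a $2$-edge-coloured $k$-graph. Two edges are \emph{neighbours} if they share exactly $k-1$ vertices, and a \emph{walk} is a sequence of edges in which consecutive edges are neighbours. Two edges lie in the same \emph{monochromatic tight component}, or just \emph{component}, if some monochromatic walk contains both. The graph $T(H)$ has the components of $H$ as its vertices, and two distinct components are adjacent if they contain neighbouring edges. Adjacent components have opposite colours.

Two ordered edges $x$ and $y$ are \emph{joined in $H$} if there is a sequence of ordered edges of~$H$ from $x$ to~$y$, all of one colour, in which consecutive terms differ in exactly one position. This is an equivalence relation. If $x$ and $y$ lie in the same component, then $x$ is joined to some reordering of~$y$: follow a monochromatic walk, and put each new vertex in the position of the vertex it replaces.

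A set $A\subseteq V^k$ of ordered edges of one colour is \emph{$\gamma$-linked} if, for all disjoint $x,y\in A$ and every $Y\subseteq V$ with $|Y|\le\gamma n$, there is a monochromatic tight path $xPy$ in which $P$ consists of at most $1/\gamma$ vertices, none of them in~$Y$.

\subsection{Boxes}

A \emph{$t$-box} in $V^s$ is a product $V_1\times\dots\times V_s$ of pairwise disjoint $t$-sets, called its \emph{sides}. Its \emph{vertices} are the elements of its sides. The following is a form of the box theorem of Erd\H{o}s~\cite{Erdos} with supersaturation~\cite{ES}. We include the usual proof.

\begin{proposition}\label{prop:box}
Let $1/n\ll\gamma\ll\alpha,1/s,1/t$. Let $B\subseteq V^s$ have density at least~$\alpha$, and for each $z\in B$ let $Y_z$ be a set of at most $\gamma n$ vertices. Then there are a $t$-box $Q\subseteq B$ and a tuple $z\in Q$ such that no vertex of $Q$ outside $z$ lies in~$Y_z$.
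\end{proposition}

\begin{proof}
Fill an $s\times t$ array with independent uniformly random vertices. Let $p(B)$ be the probability that all $t^s$ tuples formed by taking one entry from each row lie in~$B$. We show by induction on $s$ that $p(B)\ge\rho^{t^s}$, where $\rho$ is the density of~$B$. This is clear for $s=1$. For $s>1$, let $\rho_v$ be the density of $B_v=\{y\in V^{s-1}: yv\in B\}$. Given the first $s-1$ rows, the $t$ entries of the last row are suitable independently and with a common probability~$q$. By Jensen's inequality,
\[
p(B)=\mathbb E\,q^t\ge(\mathbb E\,q)^t=\bigl(\mathbb E_v\,p(B_v)\bigr)^t\ge\bigl(\mathbb E_v\,\rho_v^{t^{s-1}}\bigr)^t\ge\rho^{t^s}.
\]
Let $z$ be the first column. The probability that the array has a repeated entry, or that $z\in B$ and an entry of another column lies in~$Y_z$, is at most $(st)^2/n+st\gamma<\alpha^{t^s}\le p(B)$. So for some outcome the rows are the sides of a box as required.
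\end{proof}

\section{A large tiling using boxes from few linked sets}\label{sec:tiling}

In this section we prove the following lemma.

\begin{lemma}\label{lem:main}
Let $1/n\ll1/t\ll\gamma\ll\eps,1/k$. Then there are $\gamma$-linked sets $A_0,\dots,A_{k-1}\subseteq V^k$ and a family of vertex-disjoint $t$-boxes, each contained in some~$A_i$, that covers all but at most $\eps n$ vertices.
\end{lemma}

Here is the idea. Root the tree of components, and call the distance of an edge from the root its depth. We use up the edges of depth $0$, then those of depth~$1$, and so on. Once the uncovered vertices span no edge of depth less than~$i$, the edges of depth $i$ that they span lie in a single component. A component of $K$ itself may be too fragile to supply tight paths, so we measure the depth of an edge $x$ in $K[Xx]$, where $X$ is a fixed random tuple. Lemma~\ref{lem:stable} shows that these measurements are consistent for almost all pairs of edges, and Lemma~\ref{lem:hub} turns components into linked sets.

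We begin with the tree.

\begin{lemma}\label{lem:tree}
If $H$ is a $2$-edge-coloured complete $k$-graph with at least one edge, then $T(H)$ is a tree.
\end{lemma}

\begin{proof}
Number the vertices $1,2,\dots$ and add the edges one at a time, in non-decreasing order of their sums, starting with~$[k]$. We show that the graph of components is always a tree. Suppose that it is a tree $T$ just before we add an edge~$e\ne[k]$, say a red one. The neighbours of $e$ already present are the sets $e-u+v$ with $u\in e$, $v\notin e$ and $v<u$. Let $u_0$ be the largest vertex in $e$ and $v_0$ the smallest vertex outside~$e$, so that $v_0<u_0$. Each such neighbour $e-u+v$ is connected to $e-u_0+v_0$ by way of $e-u+v_0$, and these are also earlier neighbours of~$e$. Hence the components containing a neighbour of $e$ span a non-empty subtree of~$T$, say with $r$ red and $b$ blue components. Adding $e$ merges it with these $r$ red components, and replaces the $r+b-1$ edges of the subtree by a star with $b$ edges. The new graph is connected, has $|V(T)|+1-r$ vertices and has at most $|E(T)|+1-r$ edges. So it is a tree.
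\end{proof}

Let $H$ be as in Lemma~\ref{lem:tree}, let $S$ be a set of $k-1$ of its vertices and let $c$ be a colour. The \emph{$c$-depth} of an edge $e$ (in $H$, with respect to~$S$) is the least number of colour changes along a walk that starts at an edge of colour $c$ containing $S$ and ends at~$e$. If this number exceeds~$k$, or there is no such walk, we define the $c$-depth to be~$k$.

\begin{corollary}\label{cor:depth}
Let $H$ and $S$ be as above.
\begin{enumerate}
\item[\textup{(i)}] Let $U\subseteq V(H)$, and suppose that the least $c$-depth of an edge inside $U$ is $i<k$. Then all edges of $c$-depth $i$ inside $U$ lie in one component of~$H$.
\item[\textup{(ii)}] $H$ cannot have both an edge of red depth $k$ and an edge of blue depth~$k$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The edges of colour $c$ containing $S$ lie in one component~$R$, and $c$-depth is distance from $R$ in $T(H)$, truncated at~$k$. Any two edges inside $U$ are connected by a walk inside~$U$, so their components span a subtree of $T(H)$. A subtree has a unique vertex closest to~$R$.

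(ii) Suppose that $e$ has red depth $k$ and $f$ has blue depth~$k$, and pick $u\in e\setminus S$ and $v\in f\setminus S$. From any edge containing $u$ we can walk to $e$ in at most $k-1$ steps, so no edge containing $u$ has red depth~$0$. Likewise, no edge containing $v$ has blue depth~$0$. Hence $S+u$ is blue and $S+v$ is red. An edge made of $u$, $v$ and $k-2$ vertices of $S$ is a neighbour of both. So it has red depth $0$ or blue depth~$0$, a contradiction.
\end{proof}

Next we pass to samples. Let $X$ be a tuple of length at least~$k$, and let $S$ consist of its first $k-1$ entries. For $x\in V^k$, let $d^c_X(x)$ be the $c$-depth of $x$ in $K[Xx]$ with respect to~$S$. If $x$ or $S$ has a repeated entry, set $d^c_X(x)=k$. A pair $(h,x)$ of $k$-tuples is \emph{stable} for $X$ if $Xhx$ is proper and $d^c_{Xhx}(g)=d^c_X(g)$ for both colours $c$ and every edge $g$ of $K[hx]$.

\begin{lemma}\label{lem:stable}
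Let $1/n\ll1/M\ll\delta,1/k$. Then there is an $m$ with $k\le m\le M$ such that, for at least half of all $X\in V^m$, the unstable pairs have density at most~$\delta^2$.
\end{lemma}

\begin{proof}
Put $\eta=\delta^2/4^{k+1}$. Let $a_j$ be the average of $d_X^{\red}(g)+d_X^{\blue}(g)$ over all $X\in V^{jk}$ and $g\in V^k$. Appending vertices to $X$ cannot increase a depth, so $2k\ge a_1\ge a_2\ge\dots\ge0$. Hence $a_j-a_{j+1}\le\eta$ for some $j\le\lceil 2k/\eta\rceil$. Let $m=jk$. Since depths are integers, for uniformly random $(X,g,y)\in V^m\times V^k\times V^k$ the probability that $d^c_{Xy}(g)\ne d^c_X(g)$ for some $c$ is at most~$\eta$.

Now choose $(X,h,x)$ uniformly at random. Apply this bound to each of the at most $4^k$ ways of splitting the positions of $hx$ into two $k$-tuples $g$ and~$y$. It follows that $(h,x)$ is unstable for $X$ with probability at most $4^k\eta+(m+2k)^2/n\le\delta^2/2$. Markov's inequality completes the proof.
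\end{proof}

Given a tuple $Z$ whose last $k$ entries form the tuple~$h$, let
\[
A(Z)=\{x\in V^k: x\text{ is joined to }h\text{ in }K[Zx]\}.
\]
We call $Z$ a \emph{$(\gamma,\delta)$-hub} if $A(Z)$ can be made $\gamma$-linked by deleting at most $\delta n^k$ tuples.

\begin{lemma}\label{lem:hub}
Let $1/n\ll\gamma\ll\delta,1/m,1/k$ with $m\ge k$. Then all but at most $\delta n^m$ tuples $Z\in V^m$ are $(\gamma,\delta)$-hubs.
\end{lemma}

\begin{proof}
Put $s=m+2k$, $\ell=s^k$ and $\beta=\delta/4$. The \emph{pattern} of a proper $s$-tuple records the colour of the edge in each set of $k$ positions, so there are at most $2^\ell$ patterns. Call $z\in V^s$ \emph{flexible} if it is proper and, for every set $Y$ of at most $2\gamma n$ vertices, $z$ lies in an $\ell$-box whose tuples all have the same pattern and whose vertices outside $z$ avoid~$Y$.

The proper inflexible tuples of a given pattern have density less than $\beta^3/2^{\ell+1}$. Otherwise Proposition~\ref{prop:box}, with $2\gamma$ in place of $\gamma$ and with $Y_z$ a set witnessing that $z$ is inflexible, gives a contradiction. So the inflexible tuples have density at most $\beta^3/2+s^2/n\le\beta^3$. By Markov's inequality, for all but at most $\beta n^m$ tuples $Z\in V^m$, the pairs $(x,y)$ of $k$-tuples with $Zxy$ inflexible have density at most~$\beta^2$. We fix such a $Z$ and show that it is a hub.

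\begin{claim}\label{claim:path}
Let $x,y\in A(Z)$ with $Zxy$ flexible, and let $|Y|\le2\gamma n$. Then there is a monochromatic tight path $xPy$ in which $P$ consists of at most $k\ell$ vertices, none of them in~$Y$. There is also such a path from $y$ to~$x$.
\end{claim}

\begin{proof}[Proof of Claim]
Take the box provided for $z=Zxy$ and~$Y$. For each entry $v$ of~$z$, call the other $\ell-1$ vertices of its side the \emph{clones} of~$v$. Replacing vertices of an edge of $K[z]$ by clones does not change its colour.

Both $x$ and $y$ are joined in $K[z]$ to the last $k$ entries of~$Z$, so they are joined to each other. A shortest sequence $x=w_1,\dots,w_r=y$ joining them has $r\le s^k=\ell$. Since $w_j$ and $w_{j+1}$ differ in only one position, any $k$ consecutive entries of the concatenation $w_1\cdots w_r$ are a reordering of some~$w_j$. Replace every entry of $w_2,\dots,w_{r-1}$ by a clone, using no clone twice. This gives the path $xPy$. Reversing the sequence $w_1,\dots,w_r$ gives the path from $y$ to~$x$.
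\end{proof}

Obtain $A$ from $A(Z)$ by deleting every $x$ such that $Zxw$ is inflexible for more than $\beta n^k$ tuples~$w$. This deletes at most $\beta n^k$ tuples. If $A$ has density at most~$3\beta$, then we may delete all of $A(Z)$, and $Z$ is a hub. Otherwise, we show that $A$ is $\gamma$-linked.

Let $x,y\in A$ be disjoint and let $|Y|\le\gamma n$. The $k$-tuples meeting $Y\cup x\cup y$ have density less than~$\beta$. So some $w\in A$ avoids this set and makes both $Zxw$ and $Zyw$ flexible. Claim~\ref{claim:path} gives a path $xPw$ with $P$ avoiding $Y\cup y$, and then a path $wP'y$ with $P'$ avoiding $Y\cup x\cup P$. Now $xPwP'y$ is a monochromatic tight path, and $PwP'$ avoids $Y$ and has at most $2k\ell+k\le1/\gamma$ vertices.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Choose further constants with
\[
\gamma\ll1/M\ll\delta=\delta_0\ll\delta_1\ll\dots\ll\delta_k\ll\eps,1/k,
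\]
and take $m$ from Lemma~\ref{lem:stable}. Apply Lemma~\ref{lem:hub} to tuples of length $m+k$. By Markov's inequality, for at least two thirds of all $X\in V^m$, the tuple $Xh$ is a $(\gamma,\delta)$-hub for all but at most $3\delta n^k$ tuples $h\in V^k$. Fix such an $X$ for which, in addition, the unstable pairs have density at most~$\delta^2$.

If $d^{\red}_X(h)=d^{\blue}_X(x)=k$, then $(h,x)$ is unstable, by Corollary~\ref{cor:depth}(ii) applied to $K[Xhx]$. So for some colour~$c$, the tuples $x$ with $d^c_X(x)=k$ have density at most~$\delta$. From now on, the \emph{depth} of $x$ means $d^c_X(x)$.

We choose the boxes in stages $i=0,\dots,k-1$. Let $W_i$ be the set of vertices not covered before stage~$i$, so $W_0=V$. For $0\le i\le k$ we ensure that
\begin{equation}\label{eq:inv}
\text{the tuples in $W_i^k$ of depth less than $i$ have density at most $\delta_i$.}
\end{equation}
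This is trivial for $i=0$. Suppose that it holds for some $i<k$, and let $D$ be the set of tuples in $W_i^k$ of depth~$i$. If $D$ has density at most $\sqrt{\delta_i}$, then we take $A_i=\varnothing$ and choose no boxes, and \eqref{eq:inv} holds for $i+1$. So assume that $D$ has larger density.

Call a pair $(h,x)\in D\times D$ \emph{bad} if it is unstable or if $K[hx]$ has an edge of depth less than~$i$. By~\eqref{eq:inv}, the bad pairs have density at most $\delta^2+\binom{2k}{k}\delta_i\le4^k\delta_i$. The tuples $h\in D$ for which $Xh$ is a hub have density at least $\sqrt{\delta_i}-3\delta\ge\sqrt{\delta_i}/2$. So we can fix one of them for which $(h,x)$ is bad for at most $2\cdot4^k\sqrt{\delta_i}\,n^k$ tuples $x\in D$.

Suppose that $x\in D$ and $(h,x)$ is not bad. By stability, $h$ and $x$ have $c$-depth $i$ in $K[Xhx]$, and no edge inside $h\cup x$ has smaller $c$-depth there. By Corollary~\ref{cor:depth}(i), they lie in the same component of $K[Xhx]$. Hence some reordering of $x$ belongs to $A(Xh)$.

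Let $A_i$ be a $\gamma$-linked set obtained by deleting at most $\delta n^k$ tuples from $A(Xh)$. The boxes of stage $i$ are a maximal family of vertex-disjoint $t$-boxes in $A_i\cap W_i^k$. Then $A_i\cap W_{i+1}^k$ contains no $t$-box, so it has density less than $\delta$ by Proposition~\ref{prop:box} (with every $Y_z$ empty). Thus $A(Xh)\cap W_{i+1}^k$ has density at most~$2\delta$. By the previous paragraph, the tuples in $W_{i+1}^k$ of depth at most $i$ have density at most
\[
\delta_i+2\cdot4^k\sqrt{\delta_i}+2\,k!\,\delta\le\delta_{i+1},
\]
which is~\eqref{eq:inv} for $i+1$.

After the last stage, \eqref{eq:inv} and the choice of $c$ give $(|W_k|/n)^k\le\delta_k+\delta\le\eps^k$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1/n\ll1/t\ll\gamma\ll\eps,1/k$, and apply Lemma~\ref{lem:main} with $\eps/2$ in place of~$\eps$. There are at most $n/t$ boxes. In each box choose two disjoint tuples, its \emph{entrance} and its \emph{exit}. Assign each box to a set $A_i$ that contains it, and order the boxes assigned to each $A_i$ cyclically.

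For each box in turn, use that $A_i$ is $\gamma$-linked to connect its exit to the entrance of the next box (possibly the same box) by a monochromatic tight path. Choose the at most $1/\gamma$ inner vertices of this path to avoid all entrances, all exits and all earlier paths. This is possible because at most $(2k+1/\gamma)n/t\le\gamma n$ vertices ever have to be avoided.

Next, between the entrance and the exit of each box, insert as many disjoint tuples of that box as possible, using only vertices not used so far. Any $k$ consecutive vertices in a concatenation of tuples of the box come from $k$ different sides, so they form an edge in the colour of~$A_i$. Thus each $A_i$ yields one monochromatic tight cycle, which is empty if no box is assigned to~$A_i$. These $k$ cycles are vertex-disjoint.

A box that contains $u$ inner vertices of connecting paths has at most $u$ uncovered vertices in each side. There are at most $\gamma n$ inner vertices in total, so at most $\eps n/2+k\gamma n\le\eps n$ vertices are uncovered.
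\end{proof}

We close with two remarks. The colour of $A_i$ is determined by the parity of~$i$, so, as in~\cite{LP}, each colour is used by at most $\lceil k/2\rceil$ of the cycles. Also, for fixed $k$ we may take $1/\delta$ and $M$ polynomial in $1/\eps$, and then $1/\gamma$ and $t$ doubly exponential in a power of~$1/\eps$. So Theorem~\ref{thm:main} holds once $n$ is triply exponential in a power of~$1/\eps$.

\end{document}
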